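# Overflow in generalized Jackson networks: sharp asymptotics and linear-time simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the probability that the total population of a stable queueing network reaches $n$ before the network empties. We allow any number of stations, arbitrary Markov routing, and general light-tailed interarrival and service times. We prove that $p_n\asymp n^{\beta-1}e^{-\gamma n}$ with explicit $\gamma$ and $\beta$, and that the stationary tail has the same order. We construct a dynamic importance sampling estimator of $p_n$ with bounded relative error and expected cost $O(n)$. When the network is part of the input, even a crude approximation of $p_n$ is NP-hard.

## 1. Introduction

Parekh and Walrand [1] posed the problem of simulating $p_n$ efficiently. Their state-independent change of measure can fail for two queues in tandem [2]. Dupuis, Sezer and Wang [3] repaired this with state-dependent mixtures of exponential twists, and pointed to general networks with non-exponential inputs as the goal. The best results I know of are as follows.

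* **Exponential times.** Dupuis and Wang [4] gave asymptotically optimal schemes, meaning relative variance $e^{o(n)}$, for all Jackson networks. Polynomial cost bounds appear in [5, 6]. Blanchet [7] achieved cost $O(n)$, and the order of $p_n$ is known [6, 7]. These last two results rest on the product-form stationary law.
* **General times, tandem routing.** The decay rate of $p_n$ was found in [8]. Asymptotic optimality of a scheme in the style of [3] was proved in [9], for bounded supports and conditionally on a conjecture.
* **General times and routing.** Miyazawa [10, 11] found stationary decay rates for two stations, and bounds for three or more. Puhalskii proved a large deviation principle with a variational rate function [12]. He analysed the variational problem for two and three stations and made conjectures for more [13].

For the third class I know of no explicit decay rate in general dimension, no result on the prefactor, and no provably efficient sampler. This paper gives all three for the total population. The sampler has optimal cost in $n$, since an overflow path has $\Omega(n)$ steps.

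Mixtures of twists with nested weights come from [3, 4]. Lyapunov bounds on second moments are used as in [5]. The martingales of Section 3 are a version of those in [11], and their Hamiltonian also appears in [13]. The main new ingredients are an extremal principle over the excessive functions of the routing chain (Lemma 2) and two matching inductions over sets of stations (Sections 5 and 7).

## 2. Model and results

There are $d$ single-server FIFO stations, $[d]=\{1,\dots,d\}$, and a set $\mathcal K$ of $d_0\ge1$ renewal sources. Call sources and servers *clocks*. Sources always run, and a server runs when its queue is nonempty.

Clock $\ell$ has i.i.d. durations distributed as $X_\ell>0$, and $\mu_\ell=1/\mathbb EX_\ell$. When it rings, it sends a customer to $j\in\{0,\dots,d\}$ with probability $P_{\ell j}$. Here $0$ is the exit, and $P_{\ell0}=0$ for sources. All durations and destinations are independent. In the usual generalized Jackson network each source feeds one station.

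The Markov state is $\xi=(x,a)$, where $x$ is the queue vector and $a$ lists the ages of the clocks. Idle servers have age $0$. Let $Q(t)$ be the queue vector of $\xi_t$ and $|x|=\sum x_i$. Put
$$\tau_0=\inf\{t:Q(t)=0\},\qquad \tau_n=\inf\{t:|Q(t)|\ge n\},\qquad \tau=\tau_0\wedge\tau_n,$$
and $p_n(\xi)=\mathbb P_\xi(\tau_n<\tau_0)$. We assume the following.

**(A1) Stability.** The matrix $(P_{ij})_{i,j\in[d]}$ has spectral radius below $1$. The solution of $\Lambda_j=\sum_{\ell\in\mathcal K}\mu_\ell P_{\ell j}+\sum_i\Lambda_iP_{ij}$ satisfies $\Lambda_j<\mu_j$ for all $j$.

**(A2) Light tails.** For each clock, $\{s:\mathbb Ee^{sX_\ell}<\infty\}$ is open, and $\sup_a\mathbb E[e^{s(X_\ell-a)}\mid X_\ell>a]<\infty$ for every $s$ in this set. No service time is constant.

**(A3) The network can empty.** For each $M$ there is $T$ with $\inf_{\xi:|x|\le M}\mathbb P_\xi(\tau_0\le T)>0$.

The tail conditions in (A2) are those of [11]. They hold for bounded, phase-type, gamma and new-better-than-used laws.

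Condition (A3) holds if interarrival times are unbounded. More generally, it holds if there are numbers $a_\ell,b_i>0$ with $\mathbb P(X_\ell\ge a_\ell)>0$, $\mathbb P(X_i\le b_i)>0$ and $(\sum_i b_i)(\sum_{\mathcal K}1/a_\ell)<1$. Indeed, a long enough run of such durations, with all customers taking shortest routes to the exit, drains the network.

### The exponents

Define $\alpha_\ell:\mathbb R\to\mathbb R$ by $\mathbb Ee^{-\alpha_\ell(y)X_\ell}=e^{-y}$. It is the inverse of the increasing concave function $s\mapsto-\log\mathbb Ee^{-sX_\ell}$. So it is smooth, strictly increasing and convex, with $\alpha_\ell(0)=0$ and $\alpha_\ell'(0)=\mu_\ell$. For servers it is strictly convex.

Let $Y$ be the routing chain on $\{0,\dots,d\}$, absorbed at $0$, and write $Ph(\ell)=\sum_jP_{\ell j}h(j)$. For $S\subseteq[d]$, let $h_S(j)$ be the probability that $Y$ started at $j$ visits $S$, counting time zero. Set
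$$H_S(\theta)=\sum_{\ell\in\mathcal K}\alpha_\ell\Big(\log\big(1+(e^\theta-1)Ph_S(\ell)\big)\Big)+\sum_{i\in S}\alpha_i\Big(\log\big(1+(e^\theta-1)Ph_S(i)\big)-\theta\Big).$$
This function is convex and $H_S(0)=0$. Multiplying the traffic equations by $h_S(j)$ and summing gives, for $S\ne\emptyset$,
$$H_S'(0)=\sum_{i\in S}(\Lambda_i-\mu_i)\big(1-Ph_S(i)\big)<0 .$$
Hence $H_S$ has at most one positive zero $\theta_S$. Put $\theta_S=\infty$ if there is none, and define
$$\gamma=\min_{S\neq\emptyset}\theta_S .$$

Call $S$ *closed* if $S=\{h_S=1\}$. Replacing $S$ by the closed set $\{h_S=1\}$ changes neither $h_S$ nor $H_S$. Call $S$ *critical* if it is nonempty, closed, and $\theta_S=\gamma$. Let $\mathcal C$ be the family of critical sets, and define
$$\beta=\text{the largest length of a chain }S_1\subsetneq\dots\subsetneq S_\beta\text{ in }\mathcal C,\qquad q_n=n^{\beta-1}e^{-\gamma n}.$$

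**Theorem 1.** Assume (A1)–(A3) and $\gamma<\infty$.

(a) If $p_n(\xi)>0$ for all $n$, then $p_n(\xi)\asymp q_n$.

(b) Every stationary distribution $\pi$ satisfies $\pi(|x|\ge n)\asymp q_n$.

**Theorem 2.** In the setting of Theorem 1(a), for all large $n$ the algorithm of Section 6 returns an unbiased estimator $Z_n$ of $p_n(\xi)$ with $\mathbb EZ_n^2\le Cp_n(\xi)^2$. It takes at most $Cn$ steps in expectation. The constant $C$ does not depend on $n$.

Each step uses a bounded number of arithmetic operations, evaluations of residual-time moment generating functions, and draws from exponentially twisted residual laws. So $O(n\varepsilon^{-2})$ such operations give relative root-mean-square error $\varepsilon$.

**Theorem 3.** When the network is part of the input, deciding whether $\gamma<\log49$ is NP-hard. For each $\varepsilon\in(0,1)$, approximating $p_n$ within a factor $\exp(n^{1-\varepsilon})$, with $n$ given in unary, is NP-hard. Both statements hold for parallel exponential servers fed by gamma renewal sources.

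If all durations are unbounded, then $\gamma<\infty$ and $p_n(\xi)>0$ for every nonempty state. For the first claim, note that $\alpha_i(-\theta)=o(\theta)$ for servers while $\alpha_\ell(\theta)\ge\mu_\ell\theta$ for sources.

**Examples.**

* In a Jackson network, $H_S(\theta)=(e^\theta-1)\sum_{i\in S}(1-Ph_S(i))(\Lambda_i-\mu_ie^{-\theta})$. This recovers $\gamma=\min_i\log(\mu_i/\Lambda_i)$, with $\beta$ the number of bottlenecks.
* In a tandem network with source $\ell$, the nonempty closed sets are $\{1,\dots,j\}$, and $H_S(\theta)=\alpha_\ell(\theta)+\alpha_j(-\theta)$. This recovers the rate in [8] and supplies the prefactor.
* Split a gamma source of shape $1/2$ and rate $1$ evenly between two exponential servers of rate $3$. Then $\theta_{\{1,2\}}=\log2<\theta_{\{1\}}=\theta_{\{2\}}$, so $p_n\asymp2^{-n}$. Without product form, a set of stations can be the bottleneck although none of its members is.

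**Conventions.** Positive constants $c,C$ may change from line to line. They depend on the network and on a bound for the initial population, but not on $n$, which is taken large.

Let $N(t)$ count the rings in $(0,t]$. Each clock rings at most once more than an ordinary renewal process, so for every $y>0$,
$$\sup_\xi\mathbb E_\xi e^{yN(t)}\le e^{C_y(1+t)}.\tag{1}$$
By (A3) and the strong Markov property,
$$\varphi_M(\xi):=\mathbb E_\xi\int_0^{\tau_0}1\{|Q(t)|\le M\}\,dt\quad\text{is bounded for each }M.\tag{2}$$
In particular $\mathbb E\tau<\infty$. Also $|Q|\le n+d_0$ on $[0,\tau]$.

## 3. Exponential twists

Let $\mathcal E$ be the compact convex set of *excessive* functions: those $h:\{0,\dots,d\}\to[0,1]$ with $h(0)=0$ and $Ph\le h$ on $[d]$. It contains every $h_S$. Station $i$ is *active* for $h$ if $Ph(i)<h(i)$.

A *mode* is a pair $m=(h,\theta)$ with $h\in\mathcal E$ and $\theta>0$. Put $u=1+(e^\theta-1)h$ on $\{0,\dots,d\}$ and $u=1$ on sources. Define
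$$w_\ell=\frac{Pu(\ell)}{u(\ell)},\qquad \omega_\ell=\alpha_\ell(\log w_\ell),\qquad H(m)=\sum_\ell\omega_\ell .$$
Then $H(h_S,\theta)=H_S(\theta)$. For a server, $\omega_i\le0$, with strict inequality exactly when $i$ is active. The sum of $\omega_\ell$ over the clocks running at $x$ is therefore
$$H_m(x)=H(m)+V_m(x),\qquad V_m(x)=\sum_{i\text{ active}}|\omega_i|\,1\{x_i=0\}.$$
Define
$$\psi_\ell(a)=w_\ell\,\mathbb E[e^{-\omega_\ell(X_\ell-a)}\mid X_\ell>a],\qquad \bar f_m(x)=\prod_iu(i)^{x_i},\qquad f_m(\xi)=\bar f_m(x)\prod_\ell\psi_\ell(a_\ell).$$
Note that $\psi_\ell(0)=1$ and $f_{0,\theta}=1$. We write $f_{S,\theta}$ for $f_{h_S,\theta}$.

By (A2) and Jensen's inequality, the $\psi_\ell$ are bounded above and away from zero, uniformly over modes with $\theta\le2\gamma$. So there is $\kappa\ge1$ such that, for these modes,
$$\kappa^{-1}\bar f_m(x)\le f_m(\xi')\le\kappa\bar f_m(x)\tag{3}$$
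whenever the queue vector of $\xi'$ equals $x$ or is one step from $x$. A *step* runs the network until the next ring; simultaneous rings are allowed.

The function $\bar f_{h,\theta}$ increases with $h$, and
$$\bar f_{h,\theta'}(x)\le e^{(\theta'-\theta)|x|}\bar f_{h,\theta}(x)\qquad(\theta\le\theta').\tag{4}$$

The *$m$-twisted network* has duration laws $w_\ell e^{-\omega_\ell t}\,\mathbb P(X_\ell\in dt)$ and routing probabilities $P_{\ell j}u(j)/Pu(\ell)$.

**Lemma 1.** Record the length $t$ of a step from $\xi$ to $\xi'$, the clocks that ring, and their destinations. The density of this record in the $m$-twisted network, relative to the original network, is $e^{-tH_m(x)}f_m(\xi')/f_m(\xi)$.

*Proof.* The twisted residual time $R_\ell$ of a running clock has density $w_\ell e^{-\omega_\ell R_\ell}/\psi_\ell(a_\ell)$ relative to the original one. A clock that rings with destination $j$ thus contributes the factor $e^{-\omega_\ell t}u(j)/(u(\ell)\psi_\ell(a_\ell))$. A running clock that does not ring contributes the conditional mean of its density given $R_\ell>t$, which is $e^{-\omega_\ell t}\psi_\ell(a_\ell+t)/\psi_\ell(a_\ell)$. Multiply these factors. ∎

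The same computation applies to an unfinished step. So
$$\frac{f_m(\xi_t)}{f_m(\xi_0)}\exp\Big(-\int_0^tH_m(Q(s))\,ds\Big)$$
is the likelihood ratio on $[0,t]$ of the twisted network, which is nonexplosive. Hence it is a martingale. Since $V_m\ge0$, the process $e^{-tH(m)}f_m(\xi_t)$ is a submartingale.

Put $\mathcal Lf_m=H_m(x)f_m$ and extend linearly. Integration by parts shows that, for any finite linear combination $F$ of the $f_m$,
$$F(\xi_{t\wedge\tau})-\int_0^{t\wedge\tau}\mathcal LF(\xi_s)\,ds\quad\text{is a martingale.}\tag{5}$$

A *mixture* is a finite sum $F=\sum\lambda_mf_m$ with $\lambda_m\ge0$. For a mixture, put $\bar F=\sum\lambda_m\bar f_m$ and
$$\mathcal DF(x)=\sum_m\lambda_m\bar f_m(x)\Big[\max\{\kappa H(m),H(m)/\kappa\}+\kappa V_m(x)\Big].$$
The operator $\mathcal D$ is additive and does not involve the ages. For $x,\xi'$ as in (3),
$$\sum_m\lambda_mf_m(\xi')H_m(x)\le\mathcal DF(x).\tag{6}$$
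In particular $\mathcal LF\le\mathcal DF$.

## 4. An extremal principle

**Lemma 2.** For all $h\in\mathcal E$ we have $H(h,\gamma)\le0$. Equality holds exactly when $h=0$ or $h=h_S$ with $S\in\mathcal C$.

*Proof.* Let $h$ maximize $H(\cdot,\gamma)$ on $\mathcal E$, and let $S$ be its set of active stations. We claim that $h=1$ on $S$.

Suppose $j\in S$ and $h(j)<1$. Since $j$ is active, also $h(j)>0$. Define $u_t$ as follows: $u_t(j)=e^tu(j)$; $u_t=u$ on the rest of $S\cup\{0\}$; and $Pu_t=u_t$ at stations outside $S$. Then $u_t(i)$ is the expected value of $u_t$ at the first visit of $Y$ to $S\cup\{0\}$, and $u_0=u$.

For small $|t|$, the function $(u_t-1)/(e^\gamma-1)$ lies in $\mathcal E$. Indeed, its values stay in $[0,1]$, and the strict inequalities on $S$ persist. Consider the terms of $H$ along this curve.

* Stations outside $S$ contribute $0$.
* For a source or a station in $S\setminus\{j\}$, we have $w_\ell(t)=A+Be^t$ with $A,B\ge0$. So $\alpha_\ell(\log w_\ell(t))$ is convex.
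* For station $j$, we have $w_j(t)=Ae^{-t}+B$ with $B\ge0$. Here $A>0$, because $j$ is transient for $Y$. So $\log w_j(t)$ is convex and strictly decreasing, and $\alpha_j(\log w_j(t))$ is strictly convex.

Thus $H$ is strictly convex along the curve, which contradicts maximality at $t=0$. This proves the claim.

So $h$ equals $1$ on $S$ and is harmonic elsewhere, that is, $h=h_S$. We may replace $S$ by its closure. By the definition of $\gamma$, we have $H_S(\gamma)\le0$, with equality exactly when $S$ is empty or critical. ∎

## 5. Lyapunov mixtures

For closed $U$, let $r(U)$ be the largest length of a chain of critical sets contained in $U$. Thus $r(\emptyset)=0$ and $r([d])=\beta$. Put
$$\rho=\max\{(1+h_S(j))/2: S\text{ closed},\ j\in[d]\setminus S\}<1,\qquad g_U=\rho\,h_{[d]}+(1-\rho)h_U\in\mathcal E .$$
Then $\{g_U=1\}=U$.

Let $S$ be critical and let $i$ be active for $h_S$, so that $i\in S$. We have $h_{S\setminus i}\le h_S$ and $h_{S\setminus i}(i)\le Ph_S(i)<1$. Hence $S\setminus i$ is closed. From the definitions of $r$ and $\rho$,
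$$r(S\setminus i)\le r(S)-1,\qquad h_S(j)\le\tfrac12\big(1+h_S(j)\big)\le g_{S\setminus i}(j)\quad\text{for all stations }j\ne i.\tag{7}$$

For $g\in\mathcal E$ and $I\subseteq[d]$, let $g^I(j)$ be the expected value of $g$ at the first visit of $Y$ to $I$, starting from $j$. The value counts as $0$ if there is no visit. Optional stopping gives $g^I\le g$. Also $g^I=g$ on $I$ and $g^I$ is harmonic off $I$, so $g^I\in\mathcal E$. Let $\mathcal G_U=\{g_U^I:I\subseteq[d]\}$.

Call $0$ and the functions $h_S$, $S\in\mathcal C$, *exceptional*. By Lemma 2 and continuity, we can fix $\eta\in(0,\gamma)$ and $c_0>0$ such that
$$H(v,\theta)\le-c_0\quad\text{for all }\theta\in J:=[\gamma-\eta,\gamma+\eta]\text{ and all nonexceptional }v\in\textstyle\bigcup_U\mathcal G_U .$$

**Lemma 3.** For each closed $U$ there are weights, independent of $\theta\in J$, such that the mixture $A_{U,\theta}=\sum_{v\in\mathcal G_U}\lambda_vf_{v,\theta}$ satisfies $\lambda_{g_U}=1$ and
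$$\mathcal DA_{U,\theta}\le-c\bar A_{U,\theta}+C\sum_{S\in\mathcal C,\,S\subseteq U}\bar f_{S,\theta}+C.\tag{8}$$

*Proof.* Write $g=g_U$ and suppress $\theta$. For $v\in\mathcal G_U$, let $I(v)=\{j\in[d]:v(j)=g(j)\}$ and $k(v)=d-|I(v)|$. Choose $\sigma>0$ such that
$$1+(e^\theta-1)v(j)\le e^{-\sigma}\big(1+(e^\theta-1)g(j)\big)\quad\text{for all }v\in\mathcal G_U,\ j\notin I(v),\ \theta\in J.$$
For $\delta\in(0,1)$, set $b_0=1$, $b_{k+1}=(b_k/\delta)^{1+2\gamma/\sigma}$ and $\lambda_v=b_{k(v)}$. We claim that
$$\lambda_v\bar f_v(x)\le\delta\bar A_U(x)\quad\text{whenever $i$ is active for $v$ and }x_i=0.\tag{9}$$

Such an $i$ lies in $I=I(v)$. Let $v'=v^{I\setminus i}=g^{I\setminus i}\in\mathcal G_U$. Then $v'\le v$ and $v'(i)\le Pv(i)<v(i)$. So $I(v')=I\setminus i$, and $k(v')=k+1$ where $k=k(v)$.

Put $y=\sum_{j\notin I}x_j$. Since $x_i=0$,
$$\bar f_v(x)\le e^{-\sigma y}\bar f_g(x),\qquad \bar f_v(x)\le e^{2\gamma y}\bar f_{v'}(x).$$
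If $e^{\sigma y}\ge b_k/\delta$, the first bound gives $b_k\bar f_v\le\delta\bar f_g$. Otherwise the second gives $b_k\bar f_v\le\delta b_{k+1}\bar f_{v'}$. This proves (9).

By (9), the terms of $\mathcal DA_U$ containing $V$ sum to at most $C\delta\bar A_U$, with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\le c_0/(2\kappa)$. The other terms sum to at most $-(c_0/\kappa)\bar A_U+C\sum\bar f_v$, where the sum is over exceptional $v\in\mathcal G_U$. Finally, $h_S\in\mathcal G_U$ implies $h_S\le g_U$, and hence $S\subseteq U$. ∎

Let $\theta_n=\gamma-1/n$ with $n\ge1/\eta$. For $S\in\mathcal C$, convexity gives $H_S(\theta_n)\le-c/n$. Together with (7), this yields
$$\mathcal Df_{S,\theta_n}\le-\frac cn\bar f_{S,\theta_n}+C\sum_{i\text{ active for }h_S}\bar A_{S\setminus i,\theta_n}.\tag{10}$$
Inequalities (8) and (10) can be used alternately. Each round costs a factor $n$ and lowers $r$ by at least one.

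**Lemma 4.** There is $M$ such that, for $0\le k\le\beta$ and $n\ge1/\eta$, some mixture $\Phi_k$ satisfies $\bar\Phi_k\le Cn^ke^{\theta_n|x|}$ and, for all $x$,
$$\mathcal D\Phi_k\le-\frac cn\bar\Phi_k-c\sum_{U:\,r(U)\le k}n^{k-r(U)}\bar A_{U,\theta_n}+Cn^k1\{|x|\le M\}.\tag{11}$$

*Proof.* All modes here have $\theta=\theta_n$. For a constant $L\ge1$, put $D=L^2n$ and
$$\Phi_k=\sum_{U:\,r(U)\le k}D^{k-r(U)}A_U+Ln\sum_{S\in\mathcal C:\,r(S)\le k}D^{k-r(S)}f_S .$$
The size bound holds because $r(S)\ge1$ for $S\in\mathcal C$.

Apply (8) and (10) and collect terms.

* The function $\bar f_S$ receives the coefficient $-cLD^{k-r(S)}$ from (10). From (8) it receives at most $CD^{k-r(S)}$, since $S\subseteq U$ implies $r(S)\le r(U)$.
* The function $\bar A_U$ receives $-cD^{k-r(U)}$ from (8). By (7), from (10) it receives at most $CLnD^{k-r(U)-1}=(C/L)D^{k-r(U)}$.

Fix $L$ so large that half of each negative term survives. The remaining positive term is at most $CD^k$. Since $\bar A_\emptyset\ge(1+\rho(e^{\gamma-\eta}-1))^{|x|}$, half of the surviving $U=\emptyset$ term absorbs it when $|x|>M$, for a suitable $M$. The negative terms that are left give (11). ∎

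Apply (5) to $\Phi_{r(U)}$ and use (2). By (4), $\bar f_{g_U,\gamma}\le e\,\bar A_{U,\theta_n}$ on $|x|\le n$. We obtain
$$\mathbb E_\xi\int_0^\tau\bar f_{g_U,\gamma}(Q(t))\,dt\le Cn^{r(U)}.\tag{12}$$

## 6. The upper bound and the algorithm

For constants $K_1,K_2,K_3$ chosen below, define the mixture
$$F=e^{-\eta n}A_{[d],\gamma+\eta}+K_1\sum_{S\in\mathcal C}f_{S,\theta_n}+K_2\Phi_{\beta-1}+K_3n^{\beta-1}=:\sum_m\lambda_mf_m .$$
It has at most $4^d+2^d$ modes. Since $g_{[d]}=1$ at every station,
$$F(\xi_0)\le Cn^{\beta-1},\qquad F(\xi)\ge\kappa^{-1}e^{\gamma n}\quad\text{when }|x|\ge n.\tag{13}$$

**Lemma 5.** The constants can be chosen so that, for large $n$, there is a function $W$ with $0\le W\le C$ on $\{|x|<n\}$ and the following properties.

(i) For $x,\xi'$ as in (3), $\mathcal DF(x)/F(\xi')\le W(x)-c_1/n$, where $c_1\in(0,1]$ is a constant.

(ii) $\mathbb E_\xi\big[\exp\big(\int_0^\tau W(Q(t))\,dt\big);\ \tau_n<\tau_0\big]\le Cq_n$.

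*Proof.* Let $R=e^{-\eta n}\sum_{S\in\mathcal C}f_{S,\gamma+\eta}$. By (8),
$$\mathcal D(e^{-\eta n}A_{[d],\gamma+\eta})\le-ce^{-\eta n}\bar A_{[d],\gamma+\eta}+C_1\bar R+C_1.$$
Since $H_S(\gamma+\eta)>0$ for $S\in\mathcal C$, and $V\ge0$, we have $\mathcal LR\ge c_2\bar R$. Choose the constants in the following order.

1. Put $K_0=(1+2\kappa^2)C_1/c_2$.
2. By (3) and (4), $R\le C\sum_{\mathcal C}f_{S,\theta_n}$ on $|x|\le n+d_0$. Choose $K_1$ so that $K_0R\le F/2$ there.
3. Choose $K_2$ so that $K_2$ times the middle term of (11), with $k=\beta-1$, absorbs the constant $C_1$ and $K_1$ times the positive terms of (10), with $n^{\beta-1}$ to spare. This is possible by (7) and because $\bar A_\emptyset\ge1$. Let $C_2$ be $K_2$ times the last constant in (11).
4. Put $K_4=(1+2\kappa^2)C_2$, and choose $K_3\ge1+K_4\sup\varphi_M$.

For $n\ge K_3$, the spare term is at least $K_3n^{\beta-1}/n$. Hence
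$$\mathcal DF\le-\frac cn\bar F+\Delta,\qquad \Delta:=C_1\bar R+C_2n^{\beta-1}1\{|x|\le M\}.$$
Put $W=\kappa\Delta/\bar F$. It is bounded by steps 2 and 4, and (i) follows from (3).

For (ii), let
$$\tilde F=F-K_0R+K_4n^{\beta-1}\varphi_M .$$
Then $F/2\le\tilde F\le2F$ on $|x|\le n+d_0$. By the Markov property, (5) also holds for $\varphi_M$, with $\mathcal L\varphi_M=-1\{|x|\le M\}$. Therefore, before time $\tau$,
$$\mathcal L\tilde F\le\Delta-(1+2\kappa^2)\Delta=-2\kappa^2\Delta\le-W\tilde F.$$
So $\tilde F(\xi_{t\wedge\tau})\exp(\int_0^{t\wedge\tau}W)$ is a nonnegative supermartingale. Fatou's lemma and (13) give (ii). ∎

Since $W\ge0$, part (ii) proves
$$p_n(\xi)\le Cq_n,\quad\text{uniformly over states with bounded }|x|.\tag{14}$$

**Algorithm.** Fix the constant $\zeta>0$ specified below, and set $Z=1$. While the current state $\xi$ has $0<|x|<n$, repeat the following.

1. With probability $1-e^{-\zeta/n}$, stop and return $0$.
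2. Choose a mode $m$ with probability $\lambda_mf_m(\xi)/F(\xi)$.
3. Simulate one step of the $m$-twisted network, drawing the residual times afresh given the ages. Let $t$ be its length and $\xi'$ the new state.
4. Multiply $Z$ by
$$e^{\zeta/n}\,\frac{F(\xi)}{\sum_{m'}\lambda_{m'}f_{m'}(\xi')e^{-tH_{m'}(x)}}\tag{15}$$
and move to $\xi'$.

Return $Z$ on overflow and $0$ on emptying. Call the output $Z_n$.

*Proof of Theorem 2, given Theorem 1(a).* By Lemma 1, the fraction in (15) is the likelihood ratio of the original step relative to the simulated one. The factor $e^{\zeta/n}$ compensates for instruction 1. So $Z_n$ is unbiased. Instruction 1 also bounds the expected number of steps by $1+n/\zeta$.

Let $\nu$ be the number of steps up to $\tau$, and let $\Pi$ be the product of the fractions in (15). With expectation under the original law,
$$\mathbb EZ_n^2=\mathbb E_\xi[\Pi\,e^{\zeta\nu/n};\ \tau_n<\tau_0].$$
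By Jensen's inequality, (6) and Lemma 5(i), the denominator in (15) is at least $F(\xi')\exp(-t(W(x)-c_1/n))$. Telescoping and (13) give, on overflow,
$$\Pi\le Cq_n\exp\Big(\int_0^\tau W\,dt-\frac{c_1\tau}n\Big).$$

Take $K_5\ge1$ and $\zeta=c_1/K_5$. By Lemma 5(ii), the event $\{\nu\le K_5(\tau+n)\}$ contributes at most $Cq_n^2$. On its complement, split according to $\tau\in[j,j+1)$ and use $W\le C$ and (1). The contribution is at most
$$Cq_n\sum_{j\ge0}e^{C(j+1)}e^{-K_5(j+n)}\,\mathbb Ee^{2N(j+1)}\le Cq_ne^{-\gamma n}$$
once $K_5$ is large. Thus $\mathbb EZ_n^2\le Cq_n^2\le Cp_n(\xi)^2$. ∎

## 7. The lower bound

Fix a longest chain $S_1\subsetneq\dots\subsetneq S_\beta$ in $\mathcal C$. By maximality, $r(S_k)=k$. Put
$$f_k=f_{S_k,\gamma},\qquad \Gamma=\{f_1\ge2\kappa\},\qquad \Gamma_{M'}=\Gamma\cap\{|x|\le M'\}.$$

**Lemma 6.** For each $M'$ and all large $n$, we have $p_n(\xi)\ge cq_n$ uniformly over $\xi\in\Gamma_{M'}$.

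*Proof.* For $h\in\mathcal E$, define
$$G_h(t)=\mathbb E_\xi\int_0^{t\wedge\tau}f_{h,\gamma}\,ds,\qquad B_h(t)=\mathbb E_\xi\int_0^{t\wedge\tau}V_{h,\gamma}f_{h,\gamma}\,ds.$$
Write $G_k,B_k$ when $h=h_{S_k}$. By (5),
$$\mathbb E_\xi f_{h,\gamma}(\xi_{t\wedge\tau})=f_{h,\gamma}(\xi)+H(h,\gamma)G_h(t)+B_h(t).\tag{16}$$

For $h=h_{S_k}$ the middle term vanishes. Also $f_k\le\kappa$ at empty states, and $f_k\le Ce^{\gamma n}$ up to time $\tau$. Letting $t\to\infty$ gives
$$Ce^{\gamma n}p_n(\xi)\ge f_k(\xi)-\kappa+B_k(\infty).\tag{17}$$
With $k=1$, this proves the lemma when $\beta=1$.

Now let $\beta\ge2$. By (1) with $y=\gamma+2$, there is $\varepsilon>0$ such that $e^{\gamma n}\mathbb P_\xi(\tau_n\le\varepsilon n)\le Ce^{-n}$. For $t\le\varepsilon n$ and large $n$, (16) then gives
$$\mathbb E_\xi[f_k(\xi_t);\,t<\tau]\ge f_k(\xi)-\kappa-\tfrac12+B_k(t).$$
Integrating, for $t\le\varepsilon n$ we get
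$$G_1(t)\ge t/2,\qquad G_k(t)\ge\int_0^tB_k(s)\,ds-Ct.\tag{18}$$

For $k<\beta$, let $h=(h_{S_k}+h_{S_{k+1}})/2$. Then $\{h=1\}=S_k$ but $h\ne h_{S_k}$. So $h$ is not exceptional, and Lemma 2 gives $H(h,\gamma)<0$. Since $h\ge h_{S_k}$, (16) and (3) yield
$$B_h(t)\ge cG_k(t)-C.$$

Every station $i$ that is active for $h$ is active for $h_{S_{k+1}}$ or for $h_{S_k}$.

* In the first case, its contribution to $B_h(t)$ is at most $CB_{k+1}(t)$, because $h\le h_{S_{k+1}}$.
* In the second case, (7) gives $\bar f_{h,\gamma}1\{x_i=0\}\le\bar f_{g_{S_k\setminus i},\gamma}$. By (12), its contribution is at most $Cn^{k-1}$.

Therefore
$$B_{k+1}(t)\ge cG_k(t)-Cn^{k-1}.\tag{19}$$
Induction using (18) and (19) gives $G_k(t)\ge ct^k-Cn^{k-1}$ for $t\le\varepsilon n$. Hence $B_\beta(\varepsilon n)\ge cn^{\beta-1}-Cn^{\beta-2}$. Now apply (17) with $k=\beta$. ∎

*Proof of Theorem 1(a).* By (14) and Lemma 6, it suffices to show that the process reaches $\Gamma$ before $\tau_0$ with positive probability. The same then holds for some $\Gamma_{M'}$, and the strong Markov property applies.

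Let $f^+=f_{S_1,\gamma+\eta}$ and $\chi=H_{S_1}(\gamma+\eta)>0$. Outside $\Gamma$, every $x_j$ with $h_{S_1}(j)>0$ is bounded, so $f^+\le C_3$ there. Since $e^{-\chi t}f^+(\xi_t)$ is a submartingale, from any state
$$\kappa^{-1}\le e^{-\chi T}\,\mathbb E[f^+(\xi_T);\,\tau_0>T]+\kappa\,\mathbb P(\tau_0\le T).$$

Choose $T$ with $C_3e^{-\chi T}<1/(2\kappa)$. By (1), there is $n_1$ such that the last term is below $1/(2\kappa)$ whenever $|x|\ge n_1$. From any such state, $\mathbb P(\tau_0>T,\ \xi_T\in\Gamma)>0$. Since $p_{n_1}(\xi)>0$, the proof is complete. ∎

## 8. The stationary tail

*Proof of Theorem 1(b).* **Upper bound.** Take $\Phi_\beta$ from Lemma 4 for one fixed value $n_0\ge1/\eta$, and put $\theta=\theta_{n_0}$. Then $\Phi_\beta\le Ce^{\theta|x|}$ and
$$\mathcal L\Phi_\beta\le-ce^{\theta|x|}+C1\{|x|\le M\}.$$
Use (5) and (2), and let the upper stopping level tend to infinity. This gives, with $C$ independent of $\xi$,
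$$\mathbb E_\xi\int_0^{\tau_0}e^{\theta|Q(t)|}dt\le Ce^{\theta|x|}.$$
So $\tau_0<\infty$ almost surely. Moreover, from any state with $|x|\le n+d_0$, the expected time spent at levels $\ge n$ before $\tau_0$ is at most $C$.

Each new busy period starts at a ring, with $|x|\le d_0$. By (14), its expected time at levels $\ge n$ is at most $Cq_n$. Hence
$$T\pi(|x|\ge n)\le\mathbb E_\pi[\tau_0\wedge T]+Cq_n\,\mathbb E_\pi N(T).$$
Divide by $T$, use (1), and let $T\to\infty$.

**Lower bound.** If $\pi(\Gamma)=0$, then $\kappa^{-1}e^{\chi t}\le\mathbb E_\pi f^+(\xi_t)\le C_3$ for all $t$, which is impossible. So $\pi(\Gamma_{M'})>0$ for some $M'$.

For integer $T$, the expected number of integers $j\in[0,T)$ with $\xi_j\in\Gamma_{M'}$ is $T\pi(\Gamma_{M'})$. By (A3), after one such visit the expected number of further such visits in the same busy period is bounded. So the expected number of busy periods containing such a visit is at least $cT$.

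From its first such visit, a busy period reaches level $n+d$ with probability at least $cq_n$, by Lemma 6. Fix $t_0>0$ with $\mathbb P(X_i>t_0)>0$ for all $i$. With probability at least $c$, the next service begun by each server lasts longer than $t_0$. In that case the population stays at least $n$ for time $t_0$.

All but at most one of these busy periods end by time $T$. Hence $T\pi(|x|\ge n)\ge t_0(cTq_n-1)$. Let $T\to\infty$. ∎

## 9. Hardness in the size of the network

*Proof of Theorem 3.* We reduce from Independent Set. In this section, $c$ and $C$ are absolute constants. Given a graph on $[d]$ and an integer $1\le k\le d$, build the following network.

* Each edge has a gamma source of shape $2$ and rate $d^2$, split evenly between its endpoints.
* One more gamma source has shape $1/2$ and rate $d^2/48^2$, and is split uniformly over $[d]$.
* Station $i$ has exponential service of rate $\mu_i=\frac{49}{48}\big(4d^2\deg i+\frac d{24}+k-\frac12\big)$. Customers leave after one service.

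For a gamma law of shape $s$ and rate $\lambda$, we have $\alpha(\log w)=\lambda(w^{1/s}-1)$. At $\theta=\log2$, the sources contribute at most $\sum_{i\in S}(d^2\deg i/4+d/768)$ to $H_S$, and the servers contribute $-\sum_{i\in S}\mu_i/2$. So $H_S(\log2)<0$ for $S\neq\emptyset$. By convexity, the network is stable and every $\theta_S$ exceeds $\log 2$.

**The decay rate.** At $\theta=\log49$, an edge with $0$, $1$ or $2$ endpoints in $S$ has $w=1$, $25$ or $49$. It contributes $0$, $4d^2$ or $6d^2$ respectively. The last source contributes $|S|d/24+|S|^2$. If $e(S)$ is the number of edges inside $S$, then
$$H_S(\log49)=|S|\big(|S|-k+\tfrac12\big)-2d^2e(S).$$
This is at least $1/2$ when $S$ is independent with $|S|\ge k$. It is at most $-1/2$ for every other nonempty $S$. So $\gamma<\log49$ exactly when the graph has an independent set of size $k$.

**The probability.** Start with one customer at station $1$ and all ages zero. For $\theta\le\log49$, scaling shows that each source has $c\le\psi_\ell\le C$, and servers have $\psi_i=1$. So $f_m/\bar f_m\in[\kappa_0^{-1},\kappa_0]$ with $\kappa_0=e^{Cd^2}$. Almost surely there are no simultaneous rings.

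*Suppose $S$ is independent and $|S|=k$.* Since $|H_S'|\le Cd^4$ on $[0,\log49]$, we have $\theta_S\le\log49-cd^{-4}$.

With probability at least $e^{-Cd^4}$, during $[0,1]$ no service ends and the last source sends at least $\log_2(2\kappa_0^2)=O(d^2)$ customers to $S$. The submartingale $f_{S,\theta_S}(\xi_t)$ is then at least $2\kappa_0$. It is at most $\kappa_0$ on emptying and at most $\kappa_0e^{\theta_Sn}$ on overflow. Optional stopping gives
$$p_n\ge49^{-n}\exp(cnd^{-4}-Cd^4).\tag{20}$$

*Suppose there is no such $S$.* Let $D=4\kappa_0^2\sum_i\mu_i$ and $F=\sum_{S\ne\emptyset}D^{d-|S|}f_S$, where all modes have $\theta=\log 49$. Since $f_S1\{x_i=0\}\le\kappa_0^2f_{S\setminus i}$,
$$\mathcal LF\le-\tfrac12F+\tfrac14(F+D^d).$$
As $F\ge49^{|x|}/\kappa_0$, it follows that $\mathcal LF\le D^d1\{|x|\le M\}$ with $M=O(d^3)$.

From any state with $|x|\le M$, with probability at least $e^{-Cd^4}$ no source rings for one time unit and every remaining service takes at most $1/M$. The network then empties, so $\varphi_M\le e^{Cd^4}$. Now (5) gives
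$$p_n\le49^{-n}e^{Cd^4}.\tag{21}$$

Take $n=d^j$ for a fixed integer $j>\max(8,4/\varepsilon)$. For large $d$, the bounds (20) and (21) differ by a factor greater than $\exp(2n^{1-\varepsilon})$. An approximation within $\exp(n^{1-\varepsilon})$ therefore decides the instance. ∎

## 10. Scope

The theorems concern the total population. Overflow of an individual buffer without product form, and constant service times, are not covered. The constants in Theorem 2 grow rapidly with $d$ and have not been optimized. By Theorem 3, no method can have cost polynomial in both $n$ and the size of the network unless NP = RP.
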